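\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Saturated Models Generated by Indiscernibles:\\ the Unstable Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fac}[thm]{Fact}
\newtheorem{context}[thm]{Context}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\Mons}{\mathfrak{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\ii}{\bar\imath}
\newcommand{\gam}{\bar\gamma}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cut}{Cut}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}
\maketitle

\begin{abstract}
We characterize the complete countable theories with an
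$\aleph_1$-saturated model which, in some countable expansion, is the
algebraic closure of an indiscernible sequence. Mariou \cite{Mar} showed
that such theories are NIP and that the stable ones are exactly the
$\omega$-stable theories, leaving the unstable case open. The answer
(Theorem \ref{main}) is that the theory must be small, and each type over
its countable saturated model must not split over some finite set together
with finitely many points of a \emph{pure chain}: roughly, an invariant
dense order on which the theory induces no further structure. In
particular $(\ZZ,<)$ has such a model, while a dense order with two dense
colours and the generic meet-tree do not (Examples \ref{colours} and
\ref{tree}).
\end{abstract}

\tableofcontents

\section{Preliminaries}\label{pre}

Models built on indiscernibles tend to realize few types, and saturated
models realize all of them. We determine when a model can be of both
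kinds. Following Mariou \cite{Mar}, call a structure an \emph{ACI-model}
if some expansion of it to a countable language is the algebraic closure
of an infinite indiscernible sequence. Closure and indiscernibility are
both taken in the expansion.

For countable structures there is no conflict. A theorem of Schmerl
\cite{Sch}, answering a question of Macintyre, implies that every
countable saturated structure is an ACI-model, and even a Skolem hull of
indiscernibles. Lascar (see \cite{Mar}) proved the same for the saturated
model of size $\aleph_1$ of an $\omega$-stable theory. Mariou then took up
the problem of characterizing the countable theories with an
$\aleph_1$-saturated ACI-model. He showed that such a theory has
$\kappa$-saturated ACI-models for all $\kappa$, that it is NIP, and that
for stable theories the property is equivalent to $\omega$-stability. We
know of no later progress on the unstable case. (If one asks for an
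indiscernible \emph{set} and allows no expansion, only $\omega$-stable
theories occur \cite{BS,PS}.)

We solve this problem for all countable theories. Section \ref{nec} shows
that pieces of the index order, which belongs to the expansion, can be
recovered from the original theory and control its types. Section
\ref{str} develops a structure theory from the resulting condition.
Section \ref{con} uses it to construct the model. Mariou also asks the
narrower question in which the expansion must have Skolem functions. For
that variant our condition is necessary but not sufficient, and we do not
give a characterization (Question \ref{skolem}).

\subsection{The definition}

Let $T$ be a complete countable theory with infinite models. We work in a
saturated model $\Mons$ of large cardinality
$\bar\kappa=\bar\kappa^{<\bar\kappa}$; as usual, a proper class would do
as well. Tuples are finite and types have finitely many variables. We
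write $G_B=\Aut(\Mons/B)$, and ``conjugate over $B$'' refers to this
group. When $T$ is small, that is, has countably many types over
$\emptyset$, the letters $M,M',\dots$ denote \textbf{countable saturated}
elementary submodels of $\Mons$. Dense orders have no endpoints. A cut is
\emph{irrational} if both sides are nonempty and no element is adjacent
to it.

\begin{defn}
A \emph{chain over} a finite set $A$ is a linear order $L$ on which $G_A$
acts by order automorphisms, so that each point of $L$ is fixed by $G_B$
for some finite $B\supseteq A$.
\end{defn}

So each orbit in $L$ is the quotient of a complete type by an invariant
equivalence relation, which need not be definable. A chain over $A$ is a
chain over every larger finite set, and automorphisms of $\Mons$ carry
chains to chains.

Points may serve as parameters. Let $X$ be a finite set of elements of
$\Mons$ and points of chains, containing the bases of the chains
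concerned. Then $G_X$ is its pointwise stabilizer, and $L(X)$ is the set
of points of $L$ fixed by $G_X$. These points are \emph{defined over} $X$.
For infinite $X$, let $L(X)$ be the union of the $L(X_0)$ with
$X_0\subseteq X$ finite. The letters $A,B,D$ always denote subsets of
$\Mons$.

\begin{defn}
A chain $L$ over $A$ is \emph{pure} if:
\begin{itemize}
\item[(P1)] $L$ is an $\aleph_1$-saturated dense order;
\item[(P2)] for finite $B\supseteq A$ the set $L(B)$ is finite, and tuples
from $L$ with the same order type over $L(B)$ are conjugate over $B$;
\item[(P3)] for $M\supseteq A$, two points of the convex hull of $L(M)$
with the same order type over $L(M)$ are conjugate over $M$.
\end{itemize}
\end{defn}

\begin{defn}
$T$ is \emph{chain-based} if it is small and the following holds for every
$p\in S(M)$. There are a finite $A\subseteq M$ and a tuple $\bar e$,
either empty or from a pure chain over $A$, such that $p$ does not split
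over $A\bar e$. That is,
\[
\varphi(x,b)\in p\iff\varphi(x,b')\in p
\]
whenever $b,b'\in M$ are conjugate over $A\bar e$.
\end{defn}

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $T$ has an $\aleph_1$-saturated ACI-model.
\item $T$ is chain-based.
\item For every infinite $\kappa$ and every $\kappa$-saturated dense order
$J$, some $\kappa$-saturated model of $T$ has a countable expansion which
is generated by an indiscernible sequence of order type $J$.
\end{enumerate}
\end{thm}

Clearly (c) implies (a). The other two implications are Theorems
\ref{necessity} and \ref{sufficiency}.

\begin{exm}
A small stable theory has no pure chains. Indeed, two independent
realizations of a strong type over $A$ can be interchanged over $A$, so
they define the same points. Hence $G_M$ fixes every point when
$M\supseteq A$, contrary to (P1) and (P3). So for stable $T$ condition (b)
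says that $T$ is small and each type over $M$ does not split over some
finite set. This is $\omega$-stability, and we recover Mariou's criterion.
\end{exm}

\begin{exm}
The theory of $(\QQ,<)$ is chain-based, with $\Mons$ itself as a pure
chain. So is the theory of $(\ZZ,<)$, where the chain is $\Mons$ modulo
finite distance. This quotient is not interpretable, as can also happen
with the orders that Simon \cite{Sim} finds in unstable NIP theories.
\end{exm}

\begin{exm}\label{colours}
Consider a dense order partitioned into two dense sets, red and blue. The
theory is $\aleph_0$-categorical and NIP, but it has no pure chain. A point
of such a chain would be an imaginary, hence interdefinable with a real
tuple. After enlarging $A$, some point not fixed by $G_A$ is
interdefinable with a single element, say a red one. By (P2) its orbit is
then in monotone equivariant bijection with the red elements of an
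interval. A blue element $b$ of this interval gives a $G_{Ab}$-invariant
irrational cut of the chain, contrary to (P2).

A type in an irrational cut of $M$ splits over every finite subset of $M$.
So this theory has no $\aleph_1$-saturated ACI-model.
\end{exm}

\subsection{Basic facts}

\begin{lemma}\label{support}
Let $L$ be a densely ordered chain and $X$ a finite set of elements and
points. Say that a finite $s\subseteq L$ \emph{supports} $X$ if tuples
with the same order type over $s$ are conjugate over $X$. If $X$ has a
support, then $L(X)$ is its least support.
\end{lemma}

\begin{proof}
If $s$ and $s'$ are supports, so is $s\cap s'$. For inside each component
of $L\setminus(s\cap s')$, the entries of a tuple can be pushed to the
right of all points of $s\cup s'$ there, last entry first, in steps each
of which preserves the order type over $s$ or over $s'$. So there is a
least support. It is $G_X$-invariant, finite and ordered, hence fixed
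pointwise. No point outside a support is fixed.
\end{proof}

In particular (P2) remains true when $B$ contains points.

\begin{lemma}\label{triv}
Let $L,L'$ be pure chains over a finite set $B$, let $X\supseteq B$ be a
finite set of elements and points, and let $e\in L$.
\begin{enumerate}
\item If $e'\in L'(Xe)\setminus L'(X)$, then $ge\mapsto ge'$, for
$g\in G_X$, is a monotone bijection between the $G_X$-orbits of $e$ and
$e'$. These orbits are open intervals.
\item $L'(Xe)=L'(X)\cup L'(Be)$.
\item Let $\bar e$ be a tuple from $L$. If $g\in G_B$ preserves the
position of each point of $L(Bb)$ relative to $\bar e$, then $b$ and $gb$
are conjugate over $B\bar e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map is well defined and not constant, and $G_X$ is transitive on
increasing pairs from its domain.

(b) Suppose $e'\in L'(Xe)$ lies in neither set, and let $f$ be the
bijection from (a). Choose $g\in G_{Be}$ moving $e'$. Then $f$ and
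$f'=gfg^{-1}$ differ at $e$, hence on an interval around $e$. Take $u$ in
this interval, not defined over $X'=X\cup gX$. The points $f(u)$ and
$f'(u)$ are distinct, are not defined over $X'$, and are interdefinable
over $X'$. This contradicts (P2).

(c) The tuples $\bar e$ and $g\bar e$ have the same order type over
$gL(Bb)=L(B,gb)$. Now apply (P2) over $B\cup\{gb\}$.
\end{proof}

By saturation, any tuple can be moved into $M$ while fixing finitely many
given elements and points defined over $M$. We use this without comment.
It shows for instance that $L(M)$ is a dense order.

\begin{defn}
A \emph{template} $\Phi$ consists of countably many symbols $t$, each with
a finite arity, and the following data. For each linear order $I$ there
are tuples $t(\ii)$ from $\Mons$, the \emph{generators}, indexed by
increasing tuples $\ii$ from $I$. The type of a finite list of generators
depends only on their symbols and the order type of their indices.

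We write $\Phi(I)$ for the set of entries of the generators. A \emph{term}
is a tuple of such entries, regarded as a function of its indices. We call
$\Phi$ \emph{saturating} if $\Phi(J)$ is a $\kappa$-saturated model
whenever $J$ is a $\kappa$-saturated dense order.
\end{defn}

There are countably many terms, and order embeddings $I\to J$ induce
elementary maps $\Phi(I)\to\Phi(J)$. The next fact is Morley's
application of the Erd\H{o}s--Rado theorem \cite{Mor}, where each finite
subset of $\lambda$ is coloured by the type of the family that it indexes.

\begin{fac}\label{extract}
Let $\Phi$ be a template and $\lambda=\beth_{(2^{\aleph_0})^+}$. For each
of countably many new symbols $b$, choose tuples $b(\ii)$ of a fixed
length, indexed by increasing tuples from $\lambda$. Then $\Phi$ extends
to a template with these new symbols such that, for every $n$, the
generators on $n$ indices have the type of the given family restricted to
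some $n$-element subset of $\lambda$.
\end{fac}

The transfer of saturation below is essentially in \cite{Mar}. For the
corresponding stretching and type counting with indiscernible sets, see
\cite[\S2]{PS} and \cite[\S2.1]{KP}.

\begin{lemma}\label{transfer}
Every ACI-model has the form $\Phi(I)$. Suppose $\Phi(I)$ is an
$\aleph_1$-saturated model of $T$. Then $T$ is small. If $\QQ$ embeds in
$I$ then $\Phi$ is saturating, and otherwise $T$ is $\omega$-stable.
\end{lemma}

\begin{proof}
Work first in the expanded theory. Stretch the sequence to length
$\lambda$, enumerate the solutions of each algebraic formula over each
increasing tuple, and apply Fact \ref{extract}. This gives the first
statement.

For $I_0\subseteq I$, the type of a value of a term over $\Phi(I_0)$ is
determined by the term and the order type of its indices over $I_0$. So
$T$ is small. If $\QQ$ does not embed in $I$, every countable $I_0$ has
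countably many cuts, and $T$ is $\omega$-stable.

Suppose that $\QQ$ embeds in $I$. Let $J$ be $\kappa$-saturated and dense,
and let $p$ be a type over $\Phi(J_0)$ with $J_0\subseteq J$ and
$|J_0|<\kappa$. Each countable $J_1\subseteq J_0$ embeds in $I$. So
$p|\Phi(J_1)$ is realized by some term, with indices of some order type
over $J_1$. One term $t$ works for all $J_1$, since otherwise we could
take the union of one counterexample for each term. By compactness of the
space of order types over $J_0$, some order type makes $t$ realize $p$.
That order type is realized in $J$.
\end{proof}

\section{From indiscernibles to chains}\label{nec}

\begin{context}
Until Theorem \ref{necessity}, $\Phi$ is a saturating template. We take
$M=\Phi(\QQ)$ and $\Mons=\Phi(\JJ)$, where $\JJ\supseteq\QQ$ is a
saturated dense order.
\end{context}

\subsection{Boxes}

For an open interval $I$ of $\QQ$, let $\Cut(I)\subseteq 2^I$ be the
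compact space of its initial segments. Let $F\subseteq\QQ$ be finite, and
let $I_1<\dots<I_m$ be bounded components of $\QQ\setminus F$. We call
$Y=\prod_j\Cut(I_j)$ a \emph{box}. Shrinking each $I_j$ to an open
interval with rational ends, and adding these ends to $F$, gives a clopen
\emph{sub-box}.

Take a term. To each of its indices assign, compatibly with their order,
either a label $j\le m$ or a fixed position. The fixed positions are the
elements of $F$, the cuts adjacent to them, and $\pm\infty$. Given
$\gam\in Y$, put the indices labelled $j$ into the cut $\gamma_j$, and let
$h(\gam)$ be the type over $M$ of the resulting value. We call
$h\colon Y\to S(M)$ a \emph{box map}. It is continuous and commutes with
$\Aut(\QQ/F)$. There are countably many box maps. Every type over $M$ is
$h(\gam)$ for some $h$ and some tuple $\gam$ of irrational cuts.

A \emph{breakpoint} of a clopen $U\subseteq Y$, in \emph{direction} $j$,
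is an $s\in I_j$ such that changing $\gamma_j$ from $\{i<s\}$ to
$\{i\le s\}$ changes membership in $U$, for some values of the other
coordinates. There are finitely many breakpoints. They cut $Y$ into
sub-boxes on which membership in $U$ is constant.

\begin{lemma}\label{box}
Every $p\in S(M)$ has a conjugate $h(\gam)$, where the $\gamma_j$ are
irrational, $h\colon Y\to S(M)$ is an injective box map, and the setwise
stabilizer of $h(Y)$ is open in $\Aut(M)$.
\end{lemma}

\begin{proof}
Write $p=h(\gam)$ with $\gam$ irrational and $m$ least. Then $h$ depends
on every coordinate. We claim that $h$ is injective on tuples of proper
nonempty initial segments.

Suppose $h(\bar\delta)=h(\bar\delta')$ for two such tuples, and
$u\in\delta'_j\setminus\delta_j$. Choose a formula whose preimage $U$ has
breakpoints $s_1<\dots<s_k$ in direction $j$, with $k\ge1$. For a cell $V$
in the remaining coordinates, let $U(\alpha,V)$ be the truth value of
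membership in $U$ when the $j$th coordinate contains exactly $\alpha$ of
the $s_i$. Fix $V$ for which this depends on $\alpha$. Moving $U$ by
$\Aut(\QQ/F)$, we may assume that the remaining coordinates of
$\bar\delta$ lie in $V$. Let those of $\bar\delta'$ lie in the cell $V'$.

Every image of $U$ under $\Aut(I_j)$ contains both or neither of
$\bar\delta,\bar\delta'$. Place $s_1,\dots,s_\alpha$ in $\delta_j$ and the
others outside $\delta'_j$; this gives $U(\alpha,V)=U(\alpha,V')$. Placing
$s_{\alpha+1}$ at $u$ instead gives $U(\alpha,V)=U(\alpha+1,V')$. So
$U(\alpha,V)$ does not depend on $\alpha$, a contradiction. This proves
the claim, and on passing to a sub-box around $\gam$ we may take $h$
injective.

This applies to every conjugate of $p$. By the Baire category theorem
there is one injective $h$ such that, for nonmeagrely many $g\in\Aut(M)$,
the type $gp$ is the image of an irrational tuple. One such $g$ lies in
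the interior of the closed set $\{g:gp\in h(Y)\}$. So we may assume that
$p=h(\gam)$ and that, for some finite $A$, the closure $Z$ of the
$\Aut(M/A)$-orbit of $p$ lies in $h(Y)$.

Let $Y'$ be a sub-box around $\gam$ whose intervals avoid the indices of
$A$. Automorphisms of these intervals fix $A$ and move $\gam$ densely in
$Y'$. Hence $h(Y')\subseteq Z\subseteq h(Y)$, and $h(Y')$ is clopen in
$Z$. It is cut out of $Z$ by a formula with some parameter $b$, so
$\Aut(M/Ab)$ stabilizes it.
\end{proof}

\begin{lemma}\label{bounded}
Fix a box map $h$ and a formula $\varphi(x,y)$. The number of breakpoints
of $\{\gam:\varphi(x,b)\in h(\gam)\}$ is bounded independently of
$b\in M$.
\end{lemma}

\begin{proof}
Let $t$ be the term of $h$. A breakpoint yields rational tuples $\ii,\ii'$
satisfying $\varphi(t(\ii),b)\wedge\neg\varphi(t(\ii'),b)$, which differ
only in entries lying in an arbitrarily small interval around it.

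Suppose there is no bound. Apply K\"onig's lemma to the order types of
these finite configurations. We obtain disjoint intervals $W_l$ and
rational tuples $\ii_l,\ii'_l$ differing only inside $W_l$, for
$l<\omega$, such that
\[
\{\varphi(t(\ii_l),y)\wedge\neg\varphi(t(\ii'_l),y):l<\omega\}
\]
is consistent. A realization in $\Phi(\JJ)$ must have an index in the
convex hull of each $W_l$. But it has only finitely many indices.
\end{proof}

\subsection{Recovering the orders}

The next proof is in the spirit of the familiar maximal alternation
arguments for NIP formulas.

\begin{prop}\label{straight}
Let $h$ be as in Lemma \ref{box}. After passing to a sub-box, some open
subgroup $K$ of $\Aut(M)$ acts on each $I_j$ by order automorphisms, with
$h(g\gam)=gh(\gam)$ for all $g\in K$ and all $\gam$.
\end{prop}

\begin{proof}
Identify $Y$ with $h(Y)$. A \emph{half-box in direction} $j$ is a set
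$\{\gam:i\in\gamma_j\}$ with $i\in I_j$. Under reverse inclusion these
form a copy of $I_j$. For a set $S$ of directions, let $K(Y,S)$ consist of
the automorphisms of $M$ that stabilize $Y$ and, for each $j\in S$,
permute the half-boxes in direction $j$. The group $K(Y,\emptyset)$ is
open. So it suffices to show that if $K=K(Y,S)$ is open and $S$ omits a
direction, then $K(Y',S\cup\{j\})$ is open for some sub-box $Y'$ and some
$j\notin S$.

Take a half-box in a direction outside $S$. By Lemma \ref{bounded} it has
a $K$-conjugate $U$ with the greatest possible number of breakpoints. The
Boolean algebra generated by the half-boxes in directions from $S$ is
$K$-invariant, so it does not contain $U$. Thus $U$ has a breakpoint $s$
in a direction $j\notin S$.

Surround each breakpoint of $U$ by a short open interval, so that the
closures are disjoint and lie inside the $I_l$. The ends of the short
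intervals cut $Y$ into cells. Call a cell \emph{thick} if none of its
sides is a short interval. Let $K'\le K$ be the open subgroup stabilizing
every cell, and let $g\in K'$.

Membership in $U$ is constant on each thick cell, so $gU$ agrees with $U$
there. For each short interval $W$ there are two thick cells, facing each
other across $W$, on which $U$ takes opposite values. So $gU$ has a
breakpoint in the closure of each $W$. By maximality it has exactly one in
each, and no others.

Let $Y'$ be the cell between the two thick cells chosen for $s$. The set
$g(U\cap Y')=gU\cap Y'$ is a nonempty proper subset of $Y'$. It therefore
has exactly one breakpoint, in direction $j$, and it has the same
orientation as $U\cap Y'$. Also $K'$ contains the automorphisms of the
short interval around $s$. Hence the $K'$-orbit of $U\cap Y'$, or of its
complement in $Y'$, is the set of all half-boxes of $Y'$ in direction $j$.
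Half-boxes of $Y'$ in directions from $S$ are the nontrivial traces of
those of $Y$. So $K'\le K(Y',S\cup\{j\})$.
\end{proof}

\begin{thm}\label{necessity}
If $T$ has an $\aleph_1$-saturated ACI-model, then $T$ is chain-based.
\end{thm}

\begin{proof}
An $\omega$-stable theory is chain-based. So by Lemma \ref{transfer} we
may assume the Context above. Let $p\in S(M)$, and apply Lemma \ref{box}
and Proposition \ref{straight}. An irrational tuple can be moved into any
sub-box. After conjugating $p$ we therefore have $p=h(\gam)$ with $\gam$
irrational, and a finite $A$ such that $\Aut(M/A)$ acts on the $I_j$
compatibly with $h$. If $m=0$ then $p$ does not split over $A$, so assume
$m>0$.

Let $L_j$ be the interval of $\JJ$ with the same ends as $I_j$. Let $F_1$
consist of $F$ and the indices of $A$. We first make $G_A$ act on $L_j$.
Each $i\in I_j$ is fixed by $\Aut(M/Ad)$, where $d$ is a parameter for its
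half-box. So $gd\mapsto gi$ maps the realizations of $\tp(d/A)$ in $M$ to
$I_j$, and this map commutes with $\Aut(\QQ/F_1)$. Its value at $t(\ii)$
is therefore a member of $\ii\cup F_1$, selected according to $t$ and the
order type of $\ii$ over $F_1$.

The same rule maps the realizations in $\Mons$ to $L_j$, and every point
of $L_j$ is a value of such a map. The order relation between two values
depends only on the type of the arguments over $A$, because each finite
configuration has a copy in $M$. So $G_A$ acts on $L_j$, compatibly with
the actions of $\Aut(M/A)$ and $\Aut(\JJ/F_1)$.

Let $L=L_1+1+L_2+\dots+1+L_m$, with the separating points fixed. It
satisfies (P1). The indices of a finite set $B$, together with $F_1$,
provide a support for $B$, so Lemma \ref{support} gives (P2). The set
$L(M)$ consists of the rational points and the separators, and
$\Aut(\JJ/\QQ)$ is transitive on each cut of $\QQ$. Every $M'\supseteq A$
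is conjugate to $M$ over $A$, so (P3) follows.

Choose $e_j\in L_j$ in the cut $\gamma_j$. Suppose $b,gb\in M$ with
$g\in G_{A\bar e}$, and choose $g'\in\Aut(M/A)$ with $g'b=gb$. Let $U$ be
the preimage of $\varphi(x,b)$ under $h$. Its breakpoints are fixed by
$\Aut(M/Ab)$, so they lie in $L(Ab)$, and $g'$ agrees with $g$ on them.
Thus $g'$ preserves their positions relative to $\gam$, and $\gam\in U$ if
and only if $\gam\in g'U$. This says that $\varphi(x,b)\in p$ if and only
if $\varphi(x,gb)\in p$.
\end{proof}

\section{Chain-based theories}\label{str}

\begin{context}
In Sections \ref{str} and \ref{con}, $T$ is chain-based and ``chain''
means pure chain.
\end{context}

\subsection{Free extensions}

We use a version of thorn-independence (see \cite{Adl}) in which points
take the place of imaginaries.

\begin{defn}
Let $A\subseteq B$ with $A$ finite. A tuple $x$ is \emph{free from $B$
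over $A$}, and $\tp(x/B)$ is \emph{free over $A$}, if
\[
L(Dx)\cap L(B)=L(D)
\]
for every finite $D$ with $A\subseteq D\subseteq B$ and every chain $L$
over $D$. A global type is \emph{good over} $A$ if its restrictions are
free over $A$ and it is invariant over some finite set.
\end{defn}

Freeness depends only on restrictions to finite sets, and it persists when
$A$ grows. It is also transitive: if $x$ is free from $B$ over $A$, and
$y$ is free from $Bx$ over $Ax$, then $xy$ is free from $B$ over $A$.

\begin{lemma}\label{global}
Let $p\in S(M)$. There are a finite $A\subseteq M$, containing any
prescribed finite subset of $M$, and finitely many distinct irrational
cuts (possibly none) of $L(M)$, for a chain $L$ over $A$, such that:
\begin{enumerate}
\item for any $\bar e$ realizing these cuts, $p$ has a
$G_{A\bar e}$-invariant global extension $q$;
\item for every $b$ there is $g\in G_A$ with $gb\in M$ and
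$g(q|Ab)\subseteq p$;
\item $p$ is free over $A$.
\end{enumerate}
Moreover, a global type invariant over a finite set is free over that set.
\end{lemma}

\begin{proof}
Choose $A,L,\bar e$ so that $p$ does not split over $A\bar e$, with
$\bar e$ as short as possible. We may enlarge $A$ at will. Suppose some
$e_j$ lies in $L(M)$, or in a cut that is not irrational, or in the cut of
another $e_k$. Add to $A$ parameters defining the relevant point of
$L(M)$, if there is one. By Lemma \ref{triv}(c) we can then drop $e_j$.
So the cuts are distinct and irrational. By the same lemma, $\bar e$ can
be replaced by any tuple in the same cuts.

Call $g\in G_A$ \emph{admissible} for $b$ if $gb\in M$ and
\[
u\le e_j\iff gu<e_j\qquad\text{for all $u\in L(Ab)$ and all $j$.}
\]
Such a $g$ exists: use (P2) to move $L(Ab)$ to suitable points of $L(M)$,
and then move $b$ into $M$ fixing these points. Put $\varphi(x,b)$ in $q$
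if $\varphi(x,gb)\in p$. By Lemma \ref{triv}(c) this does not depend on
$g$. It defines a complete type extending $p$ and satisfying (a) and (b).

For (c), let $x\models p$, let $A\subseteq D\subseteq M$ with $D$ finite,
and let $u\in L'(Dx)\cap L'(M)$ for a chain $L'$ over $D$. Take $d\in M$
containing $D$ and defining $u$. Given $g\in G_{D\bar e}$, let
$x'\models q|(d,gd)$. Then $u\in L'(Dx')$, and some automorphism fixes
$x'$ and agrees with $g$ on $d$. So $gu=u$. Thus $u\in L'(D\bar e)$. With
$\bar e$ empty, this argument also proves the last assertion.

If $u\notin L'(D)$, then by Lemma \ref{triv}(a),(b) some $e_j$ is defined
over $Du$, hence over $M$. This is false.
\end{proof}

Next we use minimal flows as a substitute for nonforking extensions, an
idea of Newelski \cite{New}.

\begin{lemma}\label{exist}
Every type over a finite set $A$ has a global extension good over $A$.
\end{lemma}

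\begin{proof}
Take $M\supseteq A$. Let $Z$ be a minimal nonempty closed
$\Aut(M/A)$-invariant set of extensions of the type to $M$. For finite $B$
with $A\subseteq B\subseteq M$, let $Z_B$ consist of the members of $Z$
that are free over $B$. As $T$ is small, $Z_B$ is a $G_\delta$ set.

By Lemma \ref{global}(c) these sets cover $Z$, so one of them is comeagre
in a nonempty open set. Finitely many translates of that open set cover
$Z$. Hence, after enlarging $B$, the set $Z_B$ is comeagre. Choose
$p\in Z$ free over every $A$-conjugate of $B$ in $M$.

Let $x\models p$ and $A\subseteq D\subseteq M$, and suppose
$u\in L(Dx)\cap L(M)$ is not defined over $D$. The $G_D$-orbit of $u$ is
infinite and $L(DB)$ is finite. So $u\notin L(DB')$ for some $D$-conjugate
$B'\subseteq M$ of $B$, contrary to freeness over $B'$. Thus $p$ is free
over $A$. By Lemma \ref{global}(b), so is its global extension.
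\end{proof}

\begin{lemma}\label{nochain}
There are no tuple $c$, finite sets $D_0\subseteq D_1\subseteq\cdots$,
chains $L_k$ over $D_k$ and points $e_k\in L_k(D_kc)\setminus L_k(D_k)$
such that each $e_k$ is defined over $D_{k+1}$.
\end{lemma}

\begin{proof}
Let $D=\bigcup_kD_k$. By Lemma \ref{exist} and bookkeeping, choose tuples
$z_k$, free from $Dz_{<k}$ over $D_kz_{<k}$, so that $D$ and the $z_k$
make up a countable saturated model $M$. Removing $z_k,\dots,z_0$ in turn,
we see by freeness that $e_k\notin L_k(D_kz_{\le k})$. So $c$ is not free
from $M$ over $D_kz_{\le k}$. These sets exhaust $M$, contrary to Lemma
\ref{global}(c).
\end{proof}

\begin{exm}\label{tree}
In the generic meet-tree, quantifier elimination shows that $\{x:x<d\}$
is a pure chain over $d$. Choose $c$ and $d_0,d_1,\dots$ so that the
points $e_k=c\wedge d_k$ are strictly increasing and $e_k<d_k$. Then
$e_k=d_k\wedge d_{k+1}$, and Lemma \ref{nochain} fails for
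$D_k=\{d_0,\dots,d_k\}$. So this $\aleph_0$-categorical NIP theory has no
$\aleph_1$-saturated ACI-model, although it has many pure chains.
\end{exm}

\subsection{Structure}

A tuple defining a point may define other points as well. This can be
avoided locally.

\begin{lemma}\label{chart}
Let $L$ be a chain over $A$ and $e\in L\setminus L(A)$. There are a finite
$B\supseteq A$ and a tuple $d$, with $e\in L(Bd)\setminus L(B)$, such that
\[
L'(B'd)=L'(B'e)
\]
whenever $B'\supseteq B$ is finite, $e\notin L(B')$, and $L'$ is a chain
over $B'$.
\end{lemma}

\begin{proof}
Fix $d$ with $e\in L(Ad)$, and begin with $B=A$. If $B$ fails, take $B'$,
$L'$ and $u\in L'(B'd)\setminus L'(B'e)$. By Lemma \ref{triv}(a), $e$ is
not defined over $B'u$. Let $B''\supseteq B'$ be a finite set defining
$u$. As $L(B'')$ is finite, we can conjugate $B''$ over $B'u$ so that
$e\notin L(B'')$. Continue with $B''$ in place of $B$. By Lemma
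\ref{nochain} the process stops.
\end{proof}

We call the $G_B$-orbit of $e$ a \emph{chart} with \emph{base} $B$, and
$d$ a \emph{minimal name} for $e$. Every point of the chart has a minimal
name. By (P2), any two points of the $G_A$-orbit of $e$ lie in a common
chart.

\begin{lemma}\label{weight}
There are no tuple $c$, finite sets $D_0\subseteq D_1\subseteq\cdots$,
chains $L_k$ over $D_k$ and points $e_k\in L_k(D_kc)\setminus L_k(D_k)$
such that $e_l\notin L_l(D_le_k)$ whenever $k<l$. In particular the $e_k$
cannot be distinct points of one chain.
\end{lemma}

\begin{proof}
Let $D=\bigcup_kD_k$. By Lemma \ref{nochain} only finitely many $e_k$ are
defined over $D$, and we discard these.

\medskip\noindent\emph{Claim.} For every countable $C\supseteq D_kc$, the
point $e_k$ lies in a chart whose base is free from $C$ over $D_k$.

Let $O$ be the $G_{D_k}$-orbit of $e_k$, and take $M\supseteq D_k$. By
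(P1) some chart, with base $z$, contains $O\cap L_k(M)$. Apply Lemma
\ref{global} to $\tp(z/M)$, obtaining $A\supseteq D_k$ and $q$.
Conjugating these data over $D_k$, we may assume by Lemma \ref{exist} that
$A$ is free from $C$ over $D_k$. Let $z'\models q|CA$. By transitivity
$z'$ is free from $C$ over $D_k$. By Lemma \ref{global}(b) its chart
contains $O\cap L_k(C)$. This proves the Claim.

\medskip
Choose recursively a chart containing $e_k$, with base $z_k$ free from
$Dcz_{<k}d_{<k}$ over $D_k$, and a minimal name $d_k$ for $e_k$. We show
by induction that no $e_l$ with $l\ge k$ is defined over
$Dz_{\le k}d_{<k}$. Adding $z_k$ defines no such $e_l$, by freeness. To
add $d_k$, let $l>k$, and let $B'\subseteq Dz_{\le k}d_{<k}$ be finite and
contain $D_lz_k$. Then
\[
L_l(B'd_k)=L_l(B'e_k)=L_l(B')\cup L_l(D_le_k),
\]
and this set omits $e_l$. Now the sets $D_kz_{\le k}d_{<k}$ contradict
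Lemma \ref{nochain}.
\end{proof}

\begin{lemma}\label{noextra}
Let $q$ be good over $A$, let $A\subseteq B\subseteq B'$ be finite, and
let $x\models q|B'$. Then $L(B'x)=L(B')\cup L(Bx)$ for every chain $L$
over $B$.
\end{lemma}

\begin{proof}
Suppose $e\in L(B'x)$ lies in neither set. Take a Morley sequence of $q$
in reverse order, so that $x_k\models q|B'x_{>k}$ for $k<\omega$. Let
$e_k$ correspond to $e$ when $x$ is moved to $x_k$ over $B'$. By freeness
$e_k\notin L(B'x_{>k})$, so the $e_k$ are distinct. Also
$e_k\notin L(Bx_k)$. Adding $x_{k-1},\dots,x_0$ in turn, freeness gives
$e_k\notin L(Bx_{\le k})$. This contradicts Lemma \ref{weight}, with
$c=B'$ and $D_k=Bx_{\le k}$.
\end{proof}

Let $q$ be a global type invariant over a finite set. Call $q$
\emph{point-free} if $L(Bx)=L(B)$ whenever $q$ is invariant over the
finite set $B$, $L$ is a chain over $B$, and $x\models q|B$.

An $A$-invariant type $q$ is \emph{generically stable} if each formula
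over $\Mons$ holds of finitely or cofinitely many terms of any Morley
sequence of $q$ over $A$. In that case each formula of $q$ holds of
cofinitely many terms, and $q$ is the only $A$-invariant extension of
$q|A$ \cite[\S2]{PT}.

\begin{prop}\label{dichotomy}
A point-free type is generically stable.
\end{prop}

\begin{proof}
Suppose $q$ is point-free and invariant over a tuple $a$, but not
generically stable. We first find a chain on which a Morley sequence of
$q$ defines distinct points. Its base may depend on the sequence, so we
then glue its conjugates into one chain over a fixed base.

Let $(b_i)_{i\in\QQ}$ be a Morley sequence of $q$ over $a$. By
compactness, there is a formula whose instances define every cut of this
sequence. Using Fact \ref{extract} repeatedly, extend the template given
by $a$ and the $b_i$ so that its value at $\QQ$ is a saturated model $M$.
Take a type over $M$ defining an irrational cut $r$ of the sequence. It
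does not split over some $B\bar e$, with $a\subseteq B\subseteq M$.

Near $r$ the sequence is indiscernible over $B$. For $i<r<j$ near $r$, the
tuples $b_i,b_j$ are conjugate over $B$ but not over $B\bar e$. So
$\bar e$ comes from a chain $L$, and by Lemma \ref{triv}(c) some point of
$L(Bb_i)$ moves when $b_i$ is sent to $b_j$. For $(z,b)$ conjugate to
$(B,b_i)$, write $L_z$ for the conjugate of $L$ and $e(z,b)$ for the
conjugate of this point. Reversing $L$ if necessary, the type
$\pi=\tp(B,b_i,b_j)$ satisfies
\[
\pi(z,b,b')\ \Longrightarrow\ e(z,b)<e(z,b').
\]

Choose $b'_n\in M$ realizing $q$ over $a$, the earlier $b'_k$, and the
first $n$ elements of $M$. Some $z$ satisfies $\pi(z,b'_n,b'_{n+1})$ for
all $n$. By Lemma \ref{global}, $\tp(z/M)$ has a global extension $\rho$
invariant over some $A_0\bar e_0$, with $a\subseteq A_0$. For large $n$
the pair $(b'_n,b'_{n+1})$ is a Morley sequence over $A_0$. As $q$ is
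point-free, Lemma \ref{triv}(c) shows that all Morley pairs $(b,b')$ over
$A_0$ are conjugate over $A_0\bar e_0$. So $\pi(z,b,b')\subseteq\rho$ for
all of them.

Let $A\supseteq A_0$ be a finite set defining $\bar e_0$, and let $R$ be
the set of realizations of $q|A$. For $b,b'\in R$ put
\[
b\preceq b'\iff e(z,b)\le e(z,b')\ \text{ for }z\models\rho|Abb'.
\]
This is an $A$-invariant total preorder, strict on Morley pairs. Let $L^*$
be the quotient order, with classes $[b]$. No class is fixed by $G_A$. So
it suffices to show that $L^*$ is pure, since then $q$ is not point-free.

\medskip\noindent\emph{Claim 1.} Let $b\in R$, and let $z_0,z_1$ be a
Morley sequence of $\rho$ over $Ab$. There is a
$G_{Az_0z_1}$-equivariant increasing bijection $f$ between the infinite
orbits of $e(z_0,b)$ and $e(z_1,b)$, taking the first point to the second.

Let $b'\models q|Ab$, and let $(z_k)$ be an infinite Morley sequence of
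$\rho$ over $Abb'$. The tuples $b,b'$ have the same type over
$Az_{\le k}$, so $e(z_k,b)$ is not defined over this set. By Lemmas
\ref{weight} and \ref{triv}(b), there are $k<l$ such that $e(z_l,b)$ is
defined over $Az_kz_l$ and $e(z_k,b)$. By indiscernibility this holds for
$k=0$ and $l=1$. Lemma \ref{triv}(a) gives $f$. It is increasing because
it also sends $e(z_0,b')$ to $e(z_1,b')$.

\medskip
For $z\models\rho|A$, let $R_z=\{b\in R:z\models\rho|Ab\}$. This is one
$G_{Az}$-orbit, so $O_z=\{e(z,b):b\in R_z\}$ is an open interval of $L_z$.

\medskip\noindent\emph{Claim 2.} The map $e(z,b)\mapsto[b]$ is a
$G_{Az}$-equivariant order isomorphism from $O_z$ onto a convex subset of
$L^*$.

Given $b_1,b_2\in R_z$, take $z_1\models\rho|Azb_1b_2$. The map $f$ for
$(z,z_1)$ sends $e(z,b_i)$ to $e(z_1,b_i)$. So our map is well defined and
increasing.

For convexity, suppose $[b_1]<[b]<[b_2]$ with $b\in R$, and let $z_1$
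realize $\rho$ over $b$ as well. Then $e(z_1,b)=f(u)$ for some $u\in O_z$.
This $u$ is defined over $Azbz_1$ but not over $Azz_1$. By Lemma
\ref{noextra} it is defined over $Azb$. Write $u=e(z,b_3)$ with
$b_3\in R_z$, and conjugate $z_1$ over $Azb$ so that it also realizes
$\rho$ over $b_3$. Then $e(z_1,b_3)=f(u)=e(z_1,b)$, so $[b]=[b_3]$. This
proves Claim 2.

\medskip
Identify $O_z$ with its image. Every countable subset of $L^*$ lies in
some $O_z$, which gives (P1). If $M'\supseteq A$, any two points of
$L^*(M')$ lie in some $O_z$ with $z\in M'$. So (P3) is inherited from the
chains $L_z$.

It remains to check (P2) for a finite $D\supseteq A$. The points of
$L^*(D)$ have representatives in any $M'\supseteq D$. So they lie in one
$O_z$, and hence are finite in number. A proper $G_D$-invariant cut of
$L^*$ lies inside some $O_z$. By (P2) for $L_z$ it is adjacent to a point,
and that point must belong to $L^*(D)$.

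Now take two tuples with the same order type over $L^*(D)$, and let $z$
realize $\rho$ over $D$ and representatives of their entries. Let
$w(z)\in O_z$ be defined over $Dz$. The condition
\[
[b]<w(z')\ \text{ for }z'\models\rho|Db
\]
defines a $G_D$-invariant initial segment of $L^*$, and so does its
variant with $\le$. By the previous paragraph, the two tuples have the
same position relative to $w(z)$. They therefore have the same order type
over $L_z(Dz)$, and so they are conjugate over $Dz$.
\end{proof}

\begin{prop}\label{criterion}
An $\aleph_0$-saturated model $N$ is $\aleph_1$-saturated provided that:
\begin{enumerate}
\item $L(N)$ is an $\aleph_1$-saturated dense order for every chain $L$
over a finite subset of $N$;
\item $N$ realizes $q|C$ whenever $C\subseteq N$ is countable and $q$ is
point-free and invariant over a finite subset of $N$.
\end{enumerate}
\end{prop}

\begin{proof}
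Suppose $M\prec N$ and $p\in S(M)$ is omitted in $N$. We find an extension
of $p$, to a larger countable saturated submodel of $N$, which is not free
over any finite subset of $M$. Iterating $\omega$ times then contradicts
Lemma \ref{global}(c).

By (a) and Lemma \ref{global}, $p$ has a global extension $q$ invariant
over a finite subset of $N$. By (b), $q$ is not point-free. Enlarge a
witness $B$ to contain that subset, and conjugate it into $N$. Take
$M'\prec N$ containing $MB$, and let $x\models q|M'$. As $q$ is free over
$B$, there are a chain $L$ over $B$ and a point
$e\in L(Bx)\setminus L(M')$.

We can conjugate $x$ over $M'$ so that $e$ lies in the convex hull of
$L(N)$. Suppose, say, that $e>L(M')$. By (a) some $y\in N$ defines over
$B$ a point $u>L(M')$. Realize over $M'x$ the global extension of
$\tp(y/M')$ given by Lemma \ref{global}. By part (b) of that lemma, the
point defined by this realization lies above $e$. Moving the realization
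back to $y$ over $M'$, we get $e<u$.

So $e$ lies in the convex hull of $L(M'')$ for some $M''$ between $M'$ and
$N$. By (a) and (P3), a further conjugation over $M''$ puts $e$ in
$L(N)\setminus L(M')$. Now take the type of $x$ over a countable saturated
submodel of $N$ that contains $M'$ and defines $e$.
\end{proof}

\section{Building the model}\label{con}

We add one symbol at a time to a template. The danger is that a chain may
receive new points at infinitely many stages, leaving cuts that the final
template cannot fill. So we complete each chain in finitely many steps,
and never add to it again.

\subsection{Finite templates}

In this subsection $\Phi$ has finitely many symbols, and $E,F$ are finite
subsets of $\QQ$. Let $L$ be a chain over $\Phi(F)$ and put
$P=L(\Phi(\QQ))$. The group $\Aut(\QQ/F)$ acts on $P$. A \emph{gap} of $L$
is an open interval with ends in $P\cup\{\pm\infty\}$ that contains no
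point of $P$. Thus $L$ has no gaps exactly when $P$ is a dense order.

\begin{lemma}\label{orbits}
$\Aut(\QQ/F)$ has finitely many orbits on each $P^n$. If $L$ has no gaps
and $J\supseteq\QQ$ is an $\aleph_1$-saturated dense order, then so is
$L(\Phi(J))$.
\end{lemma}

\begin{proof}
Suppose the points $e_n\in L(\Phi(E_n))\setminus L(\Phi(F))$ lie in
distinct orbits, where $F\subseteq E_n$ and $n<\omega$. Order the
generators by symbol and then lexicographically. Add those with indices in
$E_n$ to $\Phi(F)$ in this order. Let $c_n$ be the generator at which
$e_n$ first becomes defined, and $D_n$ the set obtained just before it.

Passing to a subsequence and applying $\Aut(\QQ/F)$, we may assume that
all the $c_n$ are one generator $c$. Count the elements of $E_n$ in each
interval determined by $F$ and the indices of $c$. Along a further
subsequence these counts are nondecreasing, so we may also arrange
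$E_n\subseteq E_{n+1}$. Then $D_n\subseteq D_{n+1}$, contrary to Lemma
\ref{weight}.

So $P$ has finitely many orbits, each a quotient of an orbit of rational
tuples. It follows that $(P,<)$ is interpretable in $(\QQ,<)$ over $F$.
The same interpretation gives $L(\Phi(J))$ in $J$. Both statements follow.
\end{proof}

Let $q$ be good over $\Phi(F)$. We define an extension $\Phi[q]$ by one
symbol $x$ of arity $|F|+1$. Run lexicographically through the subsets
$F'$ of $\lambda$ of size $|F|$, with $\lambda$ as in Fact \ref{extract}.
For each, choose a conjugate of $q$ under an automorphism extending
$\Phi(F)\to\Phi(F')$. Let $(x(F',i))_{i>F'}$ be a Morley sequence of this
conjugate over $\Phi(\lambda)$, all earlier choices, and a finite set over
which it is invariant. Then apply Fact \ref{extract}.

Call a point of a chain over some $\Phi(E)$ \emph{new} if it is defined
over $\Phi[q](\QQ)$ but not over $\Phi(\QQ)$. Extraction preserves
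properties of finite subfamilies. So Lemma \ref{noextra} and freeness give
the following.
\begin{itemize}
\item[(N1)] Each new point is defined over $\Phi(\QQ)\cup x(F',i)$ for
exactly one index tuple $(F',i)$.
\item[(N2)] Each sequence $(x(F',i))_{i>F'}$ is indiscernible over
$\Phi(\QQ)$, and its terms realize the translate of $q|\Phi(F)$.
\item[(N3)] Each new point has other new points on both sides of it, in
the same cut over the old points.
\end{itemize}
For (N3), vary $i$ and use (N1) and (N2). If $q$ is point-free and
$\Phi(F)$-invariant, then there are no new points at all, and
$(x(F,i))_{i>F}$ is a Morley sequence of $q$.

\begin{lemma}\label{realize}
Every type over a finite subset of $\Phi(\QQ)$ has a good extension $q$
such that all new points of $\Phi[q]$, on all chains, lie in old gaps.
\end{lemma}

\begin{proof}
Extend the type to a type $p$ over some $\Phi(F)$. Suppose there are
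$x\models p$, a set $E\supseteq F$, a chain $L$ over $\Phi(E)$, and a
point $e\in L(\Phi(E)x)\setminus L(\Phi(E))$ lying in no gap. Then the
orbit of $e$ over $\Phi(E)$ contains a point defined over $\Phi(\QQ)$.
Conjugate $x$ over $\Phi(E)$ so that $e$ is defined over some $\Phi(F_1)$
with $F_1\supseteq E$. Replace $F$ by $F_1$ and $p$ by
$\tp(x/\Phi(F_1))$.

By Lemma \ref{nochain} this can happen only finitely often. Let $q$ be a
good extension of the final $p$ over the final $\Phi(F)$. Now apply (N1)
and (N2).
\end{proof}

\begin{prop}\label{fill}
Let $L$ be a chain over $A\subseteq\Phi(F)$ on which $G_A$ is transitive.
After finitely many extensions as in Lemma \ref{realize}, $L$ has no gaps.
\end{prop}

\begin{proof}
First realize types that define a point in each unbounded gap. By (N3) all
remaining gaps are bounded.

Next, by Lemma \ref{orbits}, there are finitely many orbits of pairs of
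points. For one pair from each orbit, realize the type of the base of a
chart containing that pair. All points added from now on lie in bounded
gaps. So every gap lies in a chart whose base is in the template.

There are finitely many orbits of gaps, and it remains to reduce their
number. Write $\Phi$ for the current template, and let $W$ be a gap.
Choose $E\supseteq F$ such that $\Phi(E)$ defines the ends of $W$ and
contains the base of a chart around $W$. Apply Lemma \ref{realize} to the
type over $\Phi(E)$ of a minimal name for a point of $W$. Each new
generator $x$ is then a minimal name for a point $e_x$ in a gap $W_x$ of a
translate of $L$.

Every gap in the orbit of $W$ receives new points. It suffices to show
that if an old gap $W'$ of $L$ receives new points, then they form a dense
order. They have no endpoints by (N3). Suppose two of them, $v_1$ and
$v_2$, are adjacent, and let $x_1,x_2$ be their generators from (N1). By
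Lemmas \ref{chart} and \ref{triv}(a), there are monotone bijections
$f_k\colon W_{x_k}\to W'$ with $f_k(e_{x_k})=v_k$, invariant over a finite
subset of $\Phi(\QQ)$. By (P2) the points $v_1,v_2$ are not interdefinable
over such a set. So $x_1$ and $x_2$ have different index tuples.

The point $w=f_1^{-1}(v_2)$ is adjacent to $e_{x_1}$ among the new points
of $W_{x_1}$. So it is fixed by every $\sigma\in\Aut(\QQ)$ that fixes the
indices of $x_1$. The two index tuples have the same length, so some such
$\sigma$ moves that of $x_2$. Then the new point $w$ is defined over
$\Phi(\QQ)$ both by $x_2$ and by $\sigma x_2$, contrary to (N1).
\end{proof}

\subsection{The limit}

\begin{thm}\label{sufficiency}
A chain-based theory satisfies condition \textup{(c)} of Theorem
\ref{main}.
\end{thm}

\begin{proof}
Let $\Phi_0$ be the template of a nonconstant indiscernible sequence
$(a_i)$ of elements. We build finite templates
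$\Phi_0\subseteq\Phi_1\subseteq\cdots$. For each $n$ and each finite
$A\subseteq\Phi_n(\QQ)$ we carry out the following tasks at later stages.
\begin{itemize}
\item[(1)] Realize each type over $A$, using Lemma \ref{realize}.
\item[(2)] Remove the gaps of each chain over $A$ on which $G_A$ is
transitive, using Proposition \ref{fill}.
\item[(3)] For each point-free $A$-invariant type $q$, pass from some
$\Phi_m$ to $\Phi_m[q]$.
\end{itemize}

There are only countably many tasks. For (1) this is smallness. For (3) it
follows from Proposition \ref{dichotomy}, as $q$ is determined by $q|A$.
For (2), fix $M\supseteq A$. Each of the chains has a point defined over
$Ad$ for some $d\in M$. By Lemmas \ref{weight} and \ref{triv}(a), a fixed
$d$ accounts for only finitely many chains, up to equivariant monotone
bijection.

Let $\Phi=\bigcup_n\Phi_n$. Once a chain has no gaps, no later step adds a
point to it. Let $J$ be an $\aleph_1$-saturated dense order and
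$N=\Phi(J)$. Every finite subset of $J$ lies in a copy of $\QQ$, so the
tasks have been carried out for every finite $A\subseteq N$. By (1), $N$
is an $\aleph_0$-saturated model.

If $L$ is a transitive chain over $A$, then $L(N)=L(\Phi_n(J))$ for a
stage $n$ at which $L$ has no gaps. This order is $\aleph_1$-saturated by
Lemma \ref{orbits}. A general chain over $A$ is a finite sum of transitive
ones separated by fixed points. So Proposition \ref{criterion}(a) holds.

By (3), $N$ contains an uncountable Morley sequence of each point-free
$A$-invariant type $q$. Given a countable $C$, generic stability shows
that all but countably many of its terms realize $q|C$. So Proposition
\ref{criterion}(b) holds. Therefore $N$ is $\aleph_1$-saturated, and
$\Phi$ is saturating by Lemma \ref{transfer}.

Finally let $J$ be any dense order. For each entry of each symbol $t$,
expand $\Phi(J)$ by a function which sends $(a_{i_1},\dots,a_{i_r})$ to
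that entry of $t(i_1,\dots,i_r)$ when $i_1<\dots<i_r$, and otherwise
returns its first argument. (Use a constant if $r=0$.) The $a_i$ generate
this expansion. Finite partial isomorphisms of $J$ induce a back-and-forth
system for it, so the $a_i$ are indiscernible in it.
\end{proof}

\section{Questions and open problems}

\begin{question}\label{skolem}
Which chain-based theories have an $\aleph_1$-saturated model that is the
hull of an indiscernible sequence in a countable expansion \emph{with
Skolem functions}?

The hull of a finite set is then a countable model over which there are
only countably many types. This excludes $(\QQ,<)$. Is the existence of
such a model the only further requirement?
\end{question}

\begin{question}
In the proof of sufficiency, (P3) is needed only for Proposition
\ref{criterion}. Does Theorem \ref{main} remain true if (P3) is omitted
from the definition of a pure chain?
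\end{question}

\begin{question}
What is the corresponding characterization when the expansion may have
size $2^{\aleph_0}$ and the model must be $(2^{\aleph_0})^+$-saturated?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adl} H.~Adler, A geometric introduction to forking and
thorn-forking, \emph{J. Math. Log.} 9 (2009), 1--20.

\bibitem{BS} J.~T. Baldwin and S.~Shelah, The structure of saturated free
algebras, \emph{Algebra Universalis} 17 (1983), 191--199.

\bibitem{KP} T.~G. Kucera and A.~Pillay, Saturated free algebras and
almost indiscernible theories, arXiv preprint, 2019.

\bibitem{Mar} B.~Mariou, Mod\`eles satur\'es et mod\`eles engendr\'es par
des indiscernables, \emph{J. Symbolic Logic} 66 (2001), 325--348.

\bibitem{Mor} M.~Morley, Omitting classes of elements, in \emph{The Theory
of Models}, North-Holland, 1965, 265--273.

\bibitem{New} L.~Newelski, Topological dynamics of definable group
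actions, \emph{J. Symbolic Logic} 74 (2009), 50--72.

\bibitem{PS} A.~Pillay and R.~Sklinos, Saturated free algebras revisited,
\emph{Bull. Symbolic Logic} 21 (2015), 306--318.

\bibitem{PT} A.~Pillay and P.~Tanovi\'c, Generic stability, regularity,
and quasiminimality, in \emph{Models, Logics, and Higher-Dimensional
Categories}, CRM Proc. Lecture Notes 53, 2011, 189--211; arXiv:0912.1115.

\bibitem{Sch} J.~H. Schmerl, Recursively saturated models generated by
indiscernibles, \emph{Notre Dame J. Formal Logic} 26 (1985), 99--105.

\bibitem{Sim} P.~Simon, Linear orders in NIP structures,
arXiv:1807.07949.

\end{thebibliography}

\end{document}
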